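# Positive Heegaard Genus of Seifert Fibered Spaces: A Short Proof

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $M=V\cup_S W$ be a Heegaard splitting of a closed orientable 3-manifold. A *diagram* for it consists of transverse closed 1-manifolds $X,Y\subset S$, where $X$ bounds disjoint disks cutting $V$ into balls and $Y$ does the same for $W$. The diagram is *positive* if $S$, $X$ and $Y$ can be oriented so that every crossing has sign $+1$. Such diagrams go back to Montesinos [M]. Write $hg(M)$ for the least genus of a splitting of $M$, and $phg(M)$ for the least genus of one having a positive diagram.

Hempel [H, Theorem A] compared these numbers for Seifert manifolds, and we give a shorter proof of his result. Here $g$ is the genus of the base, $m$ is the number of singular fibers, and $e$ is the integer Euler number (see Section 1).

**Theorem A** (Hempel). *If $M$ is a closed orientable Seifert manifold with orientable base, then $phg(M)=hg(M)$ unless, up to orientation, one of the following holds.*

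1. *$g=0$, $m\ge4$ is even, $e=m/2$, and the invariants are $1/2,\dots,1/2,\,n/(2n+1)$ with $n\ge1$. Here $phg(M)\le hg(M)+1=m-1$, with equality if $m=4$ or $n>1$.*
2. *$g>0$, and either $m=0$ and $e=\pm1$, or $m=1$ and the pair (invariant, $e$) is $(1/\alpha,\,0)$ or $((\alpha-1)/\alpha,\,1)$. Here $2g+1=hg(M)+1\le phg(M)\le hg(M)+2$.*
3. *$g>0$, $m\le2$, and (2) does not hold. Here $2g+1=hg(M)\le phg(M)\le hg(M)+1$.*

(In [H] the genus in (3) is printed as $\min\{2g+1,2g+m-1\}$. The maximum is meant.)

The proof rests on one obstruction and one construction.

**Theorem B.** *Consider a horizontal splitting of genus at least two, whose binding has multiplicity $\alpha$ and whose pages meet a regular fiber $d$ times. If $\alpha>2d$, or if $\alpha>d$ and the genus is two, then the splitting has no positive diagram.*

**Theorem C.** *Every closed orientable Seifert manifold with orientable base has a positive diagram of genus $2g+\max\{m,3\}-1$.*

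Hempel obtains the upper bounds in three stages. He first uses dual spanning trees to treat the sphere, then reaches higher genus through cyclic covers and an arithmetic lemma, and finally adds singular fibers by surgery. In Section 2 a single diagram replaces all three stages. It uses more disks than necessary, so no trees have to be chosen and the genus of the base plays no part.

For the lower bound in (1), Hempel studies stacks and waves in explicit diagrams. In Section 3 we use one inequality for geodesics instead. This also decides the case $(1/2,1/3,1/7)$, which he left open. Section 4 returns to his other two theorems.

From [H] we keep the overall plan, the use of opposite signs at the two sides of a vertical disk, the Riemann–Hurwitz count, and the homology argument in (2). As in [H], we rely on the classification of splittings in [MS], and the values of $hg$ are those of [BZ] and [MS]. The idea that twisting along a curve forces meridians to cross is due to Casson and Gordon (see the appendix of [MS]). Up to sign, $\alpha/d$ is the fractional Dehn twist coefficient [GO], and we compare arcs in the universal cover in the manner of [HKM]. The threshold $\alpha>d$ also occurs in Sedgwick's criterion for irreducibility [S].

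## 1. Preliminaries

A diagram may have superfluous curves. Discarding them leaves $\operatorname{genus}(S)$ curves in each of $X$ and $Y$, and preserves positivity.

Put $S^1=\mathbb R/\mathbb Z$. Let $B$ be a closed oriented surface of genus $g$ containing disjoint disks $\Delta_1,\dots,\Delta_k$. Given reduced fractions $r_i=\beta_i/\alpha_i$ with $\alpha_i\ge1$, called *slopes*, form $M(g;r_1,\dots,r_k)$ by filling $(B-\bigcup\operatorname{int}\Delta_i)\times S^1$ with solid tori whose meridians are $\alpha_i[\partial\Delta_i]+\beta_i[S^1]$.

The Seifert manifold is unchanged if we insert or delete a zero slope, or add to the slopes integers whose sum is zero. Negating all the slopes reverses its orientation. The manifold with invariants $\beta_i/\alpha_i\in(0,1)$ and Euler number $e$ is
$$M(g;\beta_1/\alpha_1,\dots,\beta_m/\alpha_m,-e).$$
It can be written with any number $k\ge\max\{m,1\}$ of slopes. The sum $\varepsilon=\sum r_i$ does not depend on the choice.

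Besides standard facts about surfaces and Seifert fibrations, we use two published results. Vertical and horizontal splittings are described in the next two sections.

**1.1 Theorem** [MS, Theorem 0.1]. *An irreducible splitting of a closed orientable Seifert manifold with orientable base is either horizontal, or vertical of genus*
$$g_{ver}=2g+\max\{m,2\}-1.$$

**1.2 Theorem** [HS]. *The hyperelliptic involution of a closed hyperbolic surface of genus two carries each simple closed geodesic to itself. It preserves the direction of the separating ones and reverses that of the others.*

## 2. Vertical splittings

Let $\Gamma\subset B$ be a connected graph whose faces are disks, with $k$ vertices and faces in all. It has $2g+k-2$ edges. Thickening $\Gamma$ divides $B$ into vertex disks $D_v$, edge rectangles $R_a$ and face disks $D_f$. Put one $\Delta_i$ inside each vertex disk and each face disk. Over these disks lie solid tori $U_v$ and $U_f$, with meridian slopes $r_v=\beta_v/\alpha_v$ and $r_f=\beta_f/\alpha_f$.

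Let $J\subset S^1$ be a short closed interval about $0$, and let $J'$ be the closure of its complement. Then
$$V=\bigcup_v U_v\cup\bigcup_a(R_a\times J),\qquad W=\bigcup_f U_f\cup\bigcup_a(R_a\times J')$$
both consist of solid tori joined by 1-handles. They form a *vertical splitting*, of genus $2g+k-1$. Taking $k=\max\{m,2\}$ shows that $hg(M)\le g_{ver}$.

**2.1 Lemma.** *Suppose that $k\ge3$ and that every edge joins a vertex of positive slope to a vertex of negative slope. Then the splitting has a positive diagram.*

*Proof.* On $\partial U_v=\partial D_v\times S^1$ use coordinates $(\theta,t)\in S^1\times S^1$, with $\theta$ increasing along $\partial D_v$. The level curves of the circle-valued function
$$\eta_v=\operatorname{sign}(r_v)\,\alpha_v t-|\beta_v|\,\theta$$
are meridians of $U_v$. We will take $X$ among these level curves and make $\eta_v$ increase along $Y$.

*The curves $X$.* Since $\beta_v\ne0$, we can have the edges meet $\partial D_v$ at points $\theta$ with distinct values $\eta_v(\theta,0)$. Take the rectangles thin and $J$ short. The attaching disks of the 1-handles on $\partial U_v$ then have disjoint images under $\eta_v$. Choose one level curve from each gap between these images, and let $X$ be their union over all $v$. The corresponding meridian disks cut $U_v$ into balls, each carrying one attaching disk. They therefore cut $V$ into balls, one for each edge.

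*The edge curves of $Y$.* Let $a'$ be the core arc of $R_a$ joining its two vertex disks. The disks $a'\times J'$ cut $W$ into the solid tori $U_f$. Orient $\partial(a'\times J')$ to go up the fiber at the positive vertex, and hence down at the negative one.

*The face curves of $Y$.* For each face $f$, choose $\alpha_f$ heights in the interior of $J$. List their lifts to $\mathbb R$ in increasing order as $(t_j)$, so that $t_{j+\alpha_f}=t_j+1$. Begin with the horizontal circles $\partial D_f\times t_j$, oriented like $\partial D_f$.

The face has vertices of both signs. Choose an arc in $\partial D_f\cap\partial D_v$, with $v$ positive if $r_f\ge0$ and negative if $r_f<0$. Over this arc, replace the horizontal segments by straight segments running from height $t_j$ to height $t_{j+\beta_f}$. The result is embedded and has the primitive class $\alpha_f[\partial D_f]+\beta_f[S^1]$, so it is a meridian of $U_f$. It passes the rectangles at heights in $J$, so it lies in $S$, and it misses the edge curves. Thus the edge and face curves together bound disks cutting $W$ into balls.

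On $\partial D_v$, the direction of any adjacent $\partial D_f$ is that of decreasing $\theta$. So along every segment of $Y$ in $\partial U_v$ we have
$$d\theta\le0,\qquad \operatorname{sign}(r_v)\,dt\ge0,$$
and these are not both zero. Hence $Y$ always crosses $X$ in the direction of increasing $\eta_v$. Orient $X$ so that this direction is its positive normal. ∎

**Proof of Theorem C.** Write $M$ with $k=\max\{m,3\}$ slopes. By adding integers to $r_1$ and $r_2$ and compensating in $r_3$, arrange that $r_1>0>r_2$.

Identifying opposite sides of a $(4g+2)$-gon gives a graph in $B$ with one face and two vertices, in which every edge joins the two vertices. (For $g=0$ this is an arc in the sphere.) Add $k-3$ edges parallel to an existing one. Assign $r_1,r_2$ to the vertices and the other slopes to the $k-2$ faces, and apply Lemma 2.1. ∎

## 3. Horizontal splittings

Let $K$ be a fiber of multiplicity $\alpha\ge1$, and let $N$ be the complement of an open fibered neighborhood of $K$. Suppose that $F\subset N$ is a connected, properly embedded surface, transverse to the fibers, with connected boundary. Then $N$ is the mapping torus of the first return map $\phi:F\to F$ along the fibers. The order $d$ of $\phi$ is the number of points in which $F$ meets a regular fiber.

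If $\partial F$ meets a meridian of $K$ once, the copies of $F$ extend to the pages of an open book with binding $K$. Two pages together form the surface of a *horizontal splitting*. Its genus $h=2\operatorname{genus}(F)=1-\chi(F)$ is even.

The condition on $\partial F$ is easy to compute. Let $K$ correspond to the last slope $r_k$, which may be an integer. In $H_1(N;\mathbb Q)$ we have $[\partial\Delta_i]=-r_i[S^1]$ for $i<k$, and $\sum_{i\le k}[\partial\Delta_i]=0$. So the meridian of $K$ is homologous to $\alpha\varepsilon[S^1]$. Intersecting with $F$, we see that the condition is
$$d\,\alpha\,|\varepsilon|=1.\tag{i}$$

**3.1 Lemma.** *Suppose that $g>0$ or $m\ge3$. Then $M$ has a horizontal splitting with $h<g_{ver}$ exactly in cases (1) and (2) of Theorem A. Every such splitting has $h=g_{ver}-1$, and in case (1) it has $d=2$ and $\alpha=2n+1$.*

*Proof.* Let $\alpha_1,\dots,\alpha_q$ be the multiplicities of the singular fibers in $N$. They divide $d$, and $q$ is $m$ or $m-1$. The Riemann–Hurwitz formula gives
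$$h=1+d\sigma,\qquad \sigma=2g-1+\sum_{i=1}^q\Big(1-\frac1{\alpha_i}\Big)\ \ge\ 2g-1+\frac q2\ \ge\ 0 .$$

If $d=1$, then $q=0$, $g>0$ and $h=2g=g_{ver}-1$. By (i), $M=M(g;\pm1/\alpha)$, which is case (2).

If $d\ge2$, then
$$h\ \ge\ 1+2\sigma\ \ge\ 4g-1+q.\tag{ii}$$
For $g>0$ this is at least $g_{ver}$. For $g=0$, the inequality $h<g_{ver}=m-1$ forces $q=m-1$ and equality throughout (ii). Then $h=m-2$, so $m$ is even and at least $4$. Hence $\sigma>0$, and equality gives $d=\alpha_1=\dots=\alpha_q=2$. If $\beta/\alpha\in(0,1)$ is the invariant of $K$, then (i) reads
$$\frac{m-1}2+\frac\beta\alpha-e=\pm\frac1{2\alpha}.$$
So $e=m/2$ and $2\beta=\alpha\pm1$. The two signs give the two orientations of the manifold in case (1).

Conversely, in case (2) write $M=M(g;\pm1/\alpha)$, so that $N$ is a product, and take $F$ to be a section. In case (1) let $K$ be the fiber of odd multiplicity. Then $N$ is the mapping torus of the covering involution of the double cover $F$ of a disk branched at $m-1$ points. Since $m-1$ is odd, $\partial F$ is connected. In both cases (i) holds. ∎

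We now put a metric on a horizontal splitting surface of genus $h\ge2$. Lift to $F$ a hyperbolic metric with geodesic boundary on the orbifold $F/\phi$, and rescale so that $\partial F$ has length $1$. Write
$$N=F\times\mathbb R\,/\,(x,s+1)\sim(\phi(x),s),$$
and let $\psi_s$ be the flow by translation in the second factor.

Since $\phi$ rotates $\partial F$, the torus $\partial N$ is flat and the flow on it is linear. We recover $M$ by collapsing each straight meridian in $\partial N$ to a point. The surfaces $F\times s$ become the pages $F_s$, with common boundary $K=\mathbb R/\mathbb Z$, and $\psi_s$ rotates $K$ by $cs$ for some constant $c$. In time $d$ the flow goes once around a regular fiber, and so $\alpha$ times around $K$. We may therefore orient $K$ so that
$$c=\alpha/d .$$

The handlebodies are $V=\bigcup_{0\le s\le1/2}F_s$ and $W=\bigcup_{-1/2\le s\le0}F_s$. The surface $S=F_0\cup F_{1/2}$ has constant negative curvature, and $K$ is a separating geodesic in it.

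In the universal cover of $S$ fix a lift $\tilde K=\mathbb R$ of $K$, and call its $F_0$ side the lower side. A *strand* of a closed geodesic is a lift that crosses $\tilde K$. Follow a strand from $\tilde K$ down to the next lift of $K$ that it meets. The common perpendicular of that lift and $\tilde K$ ends at a point $u\in\tilde K$, the *lower foot* of the strand. Define the *upper foot* $w$ in the same way. We call $w-u$ the *slant*. It depends only on the two arcs of the geodesic, in $F_0$ and $F_{1/2}$, that adjoin the crossing.

**3.2 Lemma.** *A closed geodesic that is null-homotopic in $V$ has a strand of slant at least $c/2$. One that is null-homotopic in $W$ has a strand of slant at most $-c/2$.*

*Proof.* Reversing both the flow and the orientation of $K$ exchanges the two statements, so we prove the first.

Each page in $V$ is a deformation retract of $V$. So the geodesic must cross $K$, and the preimages $\tilde F_0,\tilde F_{1/2}$ of the two pages in the universal cover of $V$ are their universal covers. These have the same boundary lines. Flowing backward gives an isometry $\tilde F_{1/2}\to\tilde F_0$ that moves each boundary line along itself by $-c/2$.

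The geodesic lifts to a closed curve in $\tilde F_0\cup\tilde F_{1/2}$. It crosses a periodic sequence of boundary lines $L_i$, going from $L_i$ to $L_{i+1}\ne L_i$ through $\tilde F_0$ for even $i$ and through $\tilde F_{1/2}$ for odd $i$. For every $i$, let $\gamma_i$ be the common perpendicular of $L_i$ and $L_{i+1}$ in $\tilde F_0$. At a crossing with feet $u$ and $w$, the even-numbered perpendicular ends at $u$ and the odd-numbered one ends at $w-c/2$.

Suppose that all slants are less than $c/2$. Then at each crossing the even perpendicular ends strictly ahead of the odd one. Consecutive $\gamma_i$ are therefore disjoint, being perpendicular to one line at different points. Moreover, $\gamma_{i-1}$ and $\gamma_{i+1}$ either both end ahead of $\gamma_i$ or both end behind it. The boundary orientation points to opposite sides of $\gamma_i$ at its two ends. So $\gamma_i$ separates $\gamma_{i-1}$ from $\gamma_{i+1}$.

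Let $H_i$ be the component of $\tilde F_0-\gamma_i$ containing $\gamma_{i+1}$. It follows that $H_i\supsetneq H_{i+1}$ for all $i$, which is impossible for a periodic sequence. ∎

**Proof of Theorem B.** Given a diagram, choose nonseparating components of $X$ and $Y$, with any orientations. Let $C$ and $C'$ be the simple closed geodesics homotopic to them. By Lemma 3.2 there are strands $x$ of $C$ and $y$ of $C'$ whose feet $(u,w)$ and $(u',w')$ satisfy $(w-u)-(w'-u')\ge c$. Thus the open interval
$$I=\{\tau:\ u+\tau<u'\ \text{ and }\ w+\tau>w'\}$$
has length at least $c$.

Identify the lower and upper arcs of the circle at infinity with $\tilde K$ by orthogonal projection. A strand $z$ then has ends $z^-,z^+\in\mathbb R$. A strict inequality between the lower feet of two strands implies the same inequality between their lower ends. Indeed, the next lifts of $K$ that they meet cut off disjoint half-planes, which project to disjoint intervals centered at the feet. The same holds on the upper side.

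Write $x+\tau$ for the translate of $x$ by $\tau$ along $\tilde K$. For integers $\tau\in I$, the strand $z=x+\tau$ therefore satisfies
$$z^-<y^-\quad\text{and}\quad z^+>y^+.\tag{iii}$$

It suffices to find two strands of $C$ that satisfy (iii) and cross $\tilde K$ in opposite directions. Such strands cross $y$ with opposite signs. The original curves have lifts with the same ends, and hence the same algebraic intersection numbers, so they too have crossings of both signs.

Suppose that $c>2$. Then $I$ contains consecutive integers $j,j+1$. Since $K$ separates $S$, some strand $z$ of $C$ crosses $\tilde K$ in the direction opposite to $x$. Since $C$ is simple, an integer translate of $z$ lies between $x+j$ and $x+j+1$. Both of these satisfy (iii), so that translate does too.

Suppose that $c>1$ and $S$ has genus two. By Theorem 1.2, the hyperelliptic involution preserves $K$ and its direction, and hence its two sides. It is not the identity, so it rotates $K$ by $1/2$ and lifts to the translation by $1/2$ along $\tilde K$. It also reverses $C$. Hence the lines $x+j/2$, for $j\in\mathbb Z$, are strands of $C$ with feet $(u+j/2,\,w+j/2)$ and alternating directions. Two consecutive values of $j/2$ lie in $I$, and their strands satisfy (iii). ∎

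**Proof of Theorem A.** If $g=0$ and $m\le2$, then $M$ is a union of two solid tori. A splitting of genus at most one has a positive diagram, either empty or given by straight curves on a torus. So assume that $g>0$ or $m\ge3$.

Then $M$ is irreducible, and hence so are its splittings of least genus. By Theorem 1.1 and Lemma 3.1, $hg(M)=g_{ver}-1$ in cases (1) and (2), and $hg(M)=g_{ver}$ otherwise. Theorem C gives $phg(M)\le g_{ver}$ for $m\ge3$, and $phg(M)\le g_{ver}+1$ for $m\le2$. It remains to show that $phg(M)>hg(M)$ where this is asserted.

In case (1), every splitting of least genus $m-2$ is horizontal, with $d=2$ and $\alpha=2n+1$. Theorem B applies if $n>1$ or $m=4$.

In case (2), suppose there is a positive diagram of genus $2g$, and discard its superfluous curves. Its $2g\times2g$ intersection matrix presents $H_1(M)$, which maps onto $H_1(B)=\mathbb Z^{2g}$. So the matrix is zero, and positivity gives $X\cap Y=\emptyset$. A component of $X$ then bounds a disk in $W$ as well as in $V$. These disks form a nonseparating sphere, contrary to the irreducibility of $M$. ∎

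## 4. Remarks

These remarks are not needed for Theorem A.

**(1)** Lemma 2.1 shows that *every* vertical splitting with $k\ge3$ has a positive diagram. Passing to the dual graph if necessary, assume that $\Gamma$ has at least two vertices. Make one vertex slope negative and the others positive, compensating at a face. This changes the splitting only by moving its 1-handles along the fibers.

Call an edge bad if its ends have the same sign. If there is a bad edge, then by connectedness some bad edge is next to a good one in the cyclic order at a vertex. Sliding its end along the good edge makes it good, and changes $V$ by an isotopy. After finitely many slides the lemma applies. This recovers [H, Theorem C], the case $g=0$, and answers question (3) of [H, Section 5] for $k\ge3$.

**(2)** The count in Lemma 3.1 also finds the horizontal splittings with $h=g_{ver}$, which are the subject of [H, Theorem B]. By (ii) and the parity of $h$, we must have $g=0$ and $m$ odd.

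If $q=m$, equality holds in (ii). Then $K$ is regular, all the invariants are $1/2$, and $|\varepsilon|=1/2$. This family should be added to the list in [H].

If $q=m-1$, then $q$ is even and $d\sigma=q-1$. Now $d=2$ gives $d\sigma=q-2$, $d=3$ gives $d\sigma=2q-3$, and $d\ge4$ gives $d\sigma\ge2q-4$. So $q=2$, and $(\alpha_1,\alpha_2,d)$ is $(2,3,6)$, $(2,4,4)$ or $(3,3,3)$. By (i), up to orientation, $e=1$ and the invariants are $1/\alpha_1,\ 1/\alpha_2,\ n/(dn\pm1)$. Theorem B excludes a positive diagram unless $\alpha=d-1$. In particular it excludes one for $(1/2,1/3,1/7)$.

**(3)** As in [H], case (1) of Theorem A remains undecided for $n=1$ and $m\ge6$. There $c=3/2$, and Theorem 1.2 is not available. We have also not determined which of the two permitted values $phg(M)$ takes in cases (2) and (3).
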